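\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SFVS}{\textsc{Subset Feedback Vertex Set}}
\newcommand{\SFES}{\textsc{Subset Feedback Edge Set}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\NMC}{\textsc{Node Multiway Cut}}

\title{The Labeling Relaxation for Subset Feedback Vertex Set\\ Has Integrality Gap at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Madan (SODA 2016) introduced LP relaxations for \SFVS{} and \SFES{}, bounded their integrality gaps by $13$, and conjectured that the gap is $2$.
The conjecture has since been confirmed for \FVS{}.
We show that it is false in general.
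Specifically, (1) the vertex relaxation has gap at least $4$, even if all finite weights are one and we add every valid inequality on a bounded number of deletion variables, and (2) the edge relaxation has gap at least $8/3$.

These two bounds exploit the fact that the relaxation compares adjacent vertices one label at a time.
For the vertex problem, this weakness disappears after subdividing the edges with undeletable vertices.
We show that the conjecture fails even then: an instance built from $K_7$ gives a gap of at least $15/7$.
\end{abstract}

\section{Introduction}

\subsection{Subset Feedback Sets and LP Relaxations}

In \SFVS{}, we are given an undirected vertex-weighted graph and a set of terminals, and we want to delete vertices of minimum total weight so that no cycle passes through a terminal.
In \SFES{}, we delete edges instead.

The vertex problem contains two classical problems.
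If every vertex is a terminal, it is \FVS{}.
If there is a single undeletable terminal, it is essentially \NMC{}.
Both have $2$-approximation algorithms, for quite different reasons.
The algorithms for \FVS{} count degrees~\cite{BBF,BG,CGHW}, whereas the algorithm for \NMC{} rounds a half-integral LP solution~\cite{GVY}.
Both problems generalize \textsc{Vertex Cover}, so the factor $2$ is optimal under the Unique Games Conjecture~\cite{KR}.
For \SFVS{}, Even, Naor, and Zosin~\cite{ENZ} obtained the factor $8$, and it is open whether the factor $2$ is achievable.
For \SFES{}, Even, Naor, Schieber, and Zosin~\cite{ENSZ} obtained the factor $2$ by a combinatorial algorithm.

One obstacle to a $2$-approximation is the lack of a good lower bound on the optimum.
The LP that only asks for a fractional cover of the cycles has a logarithmic integrality gap, already for \FVS{}~\cite{ENSZ}.
Chekuri and Madan~\cite{CM} strengthened it by viewing a solution as a labeling of the vertices.
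They proved that the resulting relaxations have gap at most $13$ and conjectured that the correct value is $2$.
The conjecture would give a single polynomial-time solvable LP that explains the factor $2$ for both classical problems, and rounding this LP has been a natural approach to a $2$-approximation for \SFVS{}.

Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge~\cite{CCFKW} proved the conjecture for \FVS{}.
More recently, Chandrasekaran, Chekuri, and Kulkarni~\cite{CCK} obtained an iterative rounding $2$-approximation for \FVS{} from an extreme point property.
To our knowledge, no instance with gap larger than $2$ was known.

\subsection{Our Contribution}

We disprove the conjecture of Chekuri and Madan.
Our main result is that their relaxation of \SFVS{} has integrality gap at least $4$ (Theorem~\ref{thm:four}).
In our instances, all finite weights are one, and every cycle through a terminal contains as many deletable vertices as we like.
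Consequently, the gap cannot be closed by adding local inequalities on the deletion variables (Corollary~\ref{cor:local}).
A variant of the construction shows that the relaxation of \SFES{} has gap at least $8/3$ (Theorem~\ref{thm:edge}).
Thus, no rounding of that relaxation can certify the factor $2$ already known for the edge problem.

The idea is as follows.
The relaxation assigns to each vertex a distribution over labels, and it charges for the largest change of a \emph{single} label between adjacent vertices.
We arrange that every part of the graph that has to be isolated carries two labels, each with mass $\frac12$.
The relaxation can then remove both labels at once and pay for only one of them.
This saves a factor of two on top of the factor that the relaxation already loses on multiway cuts.

One may try to repair the vertex relaxation by subdividing edges with undeletable vertices.
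This does not change the problem, and it makes the relaxation pay for the total change of all labels.
We show that the repaired relaxation still has gap at least $15/7$ (Theorem~\ref{thm:simple}).
The cause is different here: in an integral solution, every remaining component has a part that needs no terminal label, and the relaxation can use the label capacity of this part.

Our results are lower bounds for these relaxations, and they do not imply any hardness of approximation.
We also do not determine the exact gap of the vertex relaxation, which by Theorem~\ref{thm:four} and~\cite{CM} lies between $4$ and $13$.

\subsection{Relation to Multiway Cut}

Our constructions use gadgets from the study of multiway cuts.
For the vertex problem, we use a clique in which every vertex is attached to its own terminal.
This is the standard vertex-cover example showing that the half-integral relaxation of \NMC{}~\cite{GVY} has gap approaching $2$; see also Ene, Vondr\'ak, and Wu~\cite{EVW}.
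For the edge problem, we place a vertex halfway between every two terminals, as Freund and Karloff~\cite{FK} did for the simplex relaxation of C\u{a}linescu, Karloff, and Rabani~\cite{CKR}.

A single such gadget gives no gap above $2$.
The new step is to link many gadgets along a bipartite graph.
This makes the mass $\frac12$ per label sufficient, keeps the cycle constraints satisfied, and still forces an integral solution to cut almost every gadget completely.

\subsection{Organization}

Section~\ref{sec:pre} defines the two relaxations and shows that their root constraint can be ignored.
Section~\ref{sec:simple} gives the small counterexample, which survives subdivision.
Section~\ref{sec:four} proves the lower bound of $4$ for the vertex problem, and Section~\ref{sec:edge} adapts the construction to the edge problem.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

A \emph{vertex instance} consists of a graph $G$, a set $S=\{s_1,\dots,s_k\}$ of terminal vertices, and vertex weights in $\mathbb{R}_{>0}\cup\{\infty\}$.
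An \emph{edge instance} consists of a graph $G$, a set $S=\{s_1,\dots,s_k\}$ of terminal edges, and edge weights in the same range.
A vertex or edge is \emph{deletable} if its weight is finite.
An \emph{$S$-cycle} is a cycle containing a terminal.
A \emph{solution} is a set of deletable vertices (respectively, edges) that meets every $S$-cycle.
We write $\opt(I)$ for the minimum weight of a solution of an instance $I$, and we put $H=G-S$.

The relaxations are stated for instances in the following \emph{normal form}, to which every instance can be reduced~\cite{CM}.
\begin{itemize}
\item[(N1)] In a vertex instance, each $s_i$ has exactly two neighbors $a_i$ and $b_i$, and these three vertices are undeletable.
In an edge instance, $s_i$ is an undeletable edge $a_ib_i$.
In both cases, $a_1,b_1,\dots,a_k,b_k$ are distinct non-terminal vertices, called \emph{pivots}.
\item[(N2)] The graph $G$ is connected.
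\item[(N3)] There is a further vertex $r$ of degree one, called the \emph{root}.
In a vertex instance it is undeletable, and in an edge instance its edge is undeletable.
\end{itemize}

The \emph{labels} are $0,1,\dots,k$.
Label $i\geq1$ belongs to the terminal $s_i$, and label $0$ belongs to the root.
We write $\one_i$ for the unit vector of label $i$, and
\[
\sigma=\frac1k(\one_1+\dots+\one_k)
\]
for the uniform distribution on the terminal labels.

\subsection{The Labeling Relaxations}

We recall the relaxations of Chekuri and Madan~\cite{CM}.
Let $X$ be a solution.
Contracting each component of $H-X$ turns $G-X$ into a forest whose edges correspond to the terminals.
Root every tree of this forest, using the component of $r$ for the tree that contains it.
Give label $0$ to the root components, and give every other component the label of the terminal that leads to its parent.
Then adjacent vertices of $H-X$ have the same label, and exactly one of $a_i$ and $b_i$ has label $i$.

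The \emph{vertex relaxation} has a variable $x_u\geq0$ for each vertex $u$ of $G$ and a vector $z_u\in\mathbb{R}_{\geq0}^{\{0,\dots,k\}}$ for each vertex $u$ of $H$.
It minimizes the weighted sum of the $x_u$ subject to the following constraints.
\begin{itemize}
\item[(V1)] $x_u+\sum_i z_u(i)=1$ for every vertex $u$ of $H$.
\item[(V2)] $z_{a_i}(i)+z_{b_i}(i)=1$ for every $i\geq1$.
\item[(V3)] $x_u+z_u(i)\geq z_v(i)$ for every ordered pair $(u,v)$ of adjacent vertices of $H$ and every label $i$.
\item[(V4)] $\sum_{u\in V(C)}x_u\geq1$ for every $S$-cycle $C$.
\item[(V5)] $x_u=0$ for every undeletable vertex $u$.
\item[(V6)] $z_r(0)=1$.
\end{itemize}

The \emph{edge relaxation} has a variable $x_e\geq0$ for each edge $e$ and the same vectors $z_u$.
It minimizes the weighted sum of the $x_e$ subject to the following constraints.
\begin{itemize}
\item[(E1)] $\sum_i z_u(i)=1$ for every vertex $u$.
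\item[(E2)] $z_{a_i}(i)+z_{b_i}(i)=1$ for every $i\geq1$.
\item[(E3)] $x_{uv}\geq|z_u(i)-z_v(i)|$ for every edge $uv$ of $H$ and every label $i$.
\item[(E4)] $\sum_{e\in E(C)}x_e\geq1$ for every $S$-cycle $C$.
\item[(E5)] $x_e=0$ for every undeletable edge $e$.
\item[(E6)] $z_r(0)=1$.
\end{itemize}

We write $\lp(I)$ for the optimal value of the appropriate relaxation.
The \emph{integrality gap} is the supremum of $\opt(I)/\lp(I)$ over the instances in normal form.

We call a vertex instance \emph{subdivided} if no two deletable vertices are adjacent.
Every vertex instance can be made subdivided, without changing its solutions, by placing an undeletable vertex on each edge between two deletable vertices.
If $u$ is deletable and $v$ is an undeletable neighbor of $u$ in $H$, then (V1), (V3), and (V5) give $z_u\leq z_v$ coordinatewise and $\|z_v-z_u\|_1=x_u$.
Hence, on subdivided instances, $x_u$ pays for the total change of all labels, as in the simplex relaxation of multiway cut~\cite{CKR}.

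\subsection{Removing the Root}

A \emph{rootless instance} satisfies (N1) and (N2) but has no root.
A \emph{rootless fractional solution} satisfies the first five constraints of the relaxation.
The next lemma allows us to work with these throughout.

\begin{lemma}\label{lem:root}
Let $I$ be a rootless instance with a rootless fractional solution of cost $\lambda$, and let $N\geq1$.
There is an instance $I_N$ in normal form with $\opt(I_N)=N\opt(I)$ and
\[
\lp(I_N)\leq
\begin{cases}
N\lambda+1&\text{for a vertex instance,}\\
N(\lambda+1)&\text{for an edge instance.}
\end{cases}
\]
Every cycle of $I_N$ lies in a copy of $I$, and all new finite weights are one.
If $I$ is a subdivided vertex instance, then so is $I_N$.
\end{lemma}

\begin{proof}
Take $N$ disjoint copies of $I$ and two new vertices $h$ and $r$.
Join $h$ to $r$ and to one pivot in each copy.
All new edges are bridges, so every cycle lies in a copy and $\opt(I_N)=N\opt(I)$.
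Use the given fractional solution in each copy, on the terminal labels of that copy and the common label $0$.
Put $z_r=\one_0$.

In the vertex case, give $h$ weight one, make $r$ undeletable, and put $x_h=1$, $z_h=0$, and $x_r=0$.
Constraint (V3) holds for $u=h$ because its left side is one, and it holds for $v=h$ because its right side is zero.
All neighbors of $h$ are undeletable, so a subdivided instance stays subdivided.

In the edge case, make $hr$ undeletable, and put $z_h=\one_0$ and $x_{hr}=0$.
Give each of the other $N$ new edges weight one and value $x_e=1$, which satisfies (E3).
\end{proof}

Our bounds do not depend on this choice of position for the root.
If the root is attached inside one of the copies, we use an optimal integral solution and its labeling in that copy.
This adds at most $\opt(I)$ to the fractional cost, which is negligible as $N$ grows.

\section{Simple Counterexample}\label{sec:simple}

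We begin with an instance that has only seven deletable vertices.

\begin{theorem}\label{thm:simple}
The vertex relaxation has integrality gap at least $15/7$, even on subdivided instances in which all finite weights are one.
\end{theorem}

Let $A$ and $B$ be disjoint sets with $|A|=4$ and $|B|=3$.
The vertices of $A\cup B$ have weight one, and all other vertices are undeletable.
We join every two vertices $u,v\in A\cup B$ by a path, as follows.
\begin{itemize}
\item If both lie in $A$ or both lie in $B$, the path is $u,a_i,s_i,b_i,v$, where $s_i$ is a new terminal with new pivots.
\item Otherwise, the path is $u,m_{uv},v$, where $m_{uv}$ is a new non-terminal.
\end{itemize}
The result is a subdivision of $K_7$ with $k=6+3=9$ terminals.
It is a subdivided rootless instance, which we denote by $I$.

\begin{lemma}\label{lem:k7opt}
We have $\opt(I)\geq5$.
\end{lemma}

\begin{proof}
Among any three vertices of $A\cup B$, two lie in the same set.
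The three paths joining these vertices therefore form an $S$-cycle.
Hence a solution leaves at most two vertices of $A\cup B$.
\end{proof}

\begin{lemma}\label{lem:k7lp}
The instance $I$ has a rootless fractional solution of cost $7/3$.
\end{lemma}

\begin{proof}
Put $x_u=\frac13$ for $u\in A\cup B$ and $x_u=0$ for all other vertices.
Every cycle contains at least three vertices of $A\cup B$, so (V4) and (V5) hold.

Let $\beta$ be the uniform distribution on the labels of the six terminals whose paths have both ends in $A$.
For $u\in A\cup B$, let $\omega_u$ be the uniform distribution on the labels of the terminals whose paths end at $u$.
There are three such terminals if $u\in A$ and two if $u\in B$.
Define
\begin{align*}
z_u&=\tfrac13(\beta+\omega_u)&&\text{for }u\in A\cup B,\\
z_{m_{uv}}&=\tfrac13(\beta+\omega_u+\omega_v)&&\text{for }u\in A,\ v\in B,\\
z_p&=\tfrac13(\beta+\omega_u+\one_i)&&\text{for the pivot $p$ of $s_i$ adjacent to $u\in A\cup B$.}
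\end{align*}
Constraint (V1) is immediate.

Every edge of $H$ joins some $u\in A\cup B$ to an undeletable vertex $v$, and $z_v-z_u$ is one third of a probability vector.
Thus $0\leq z_v(i)-z_u(i)\leq x_u$ for every $i$, which gives (V3) in both directions.

Finally, let $p$ be a pivot of $s_i$.
If the path of $s_i$ has its ends in $A$, then
\[
z_p(i)=\tfrac13\left(\tfrac16+\tfrac13+1\right)=\tfrac12.
\]
If it has its ends in $B$, then
\[
z_p(i)=\tfrac13\left(0+\tfrac12+1\right)=\tfrac12.
\]
This proves (V2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemmas~\ref{lem:root}, \ref{lem:k7opt}, and~\ref{lem:k7lp},
\[
\frac{\opt(I_N)}{\lp(I_N)}\geq\frac{5N}{7N/3+1},
\]
which tends to $15/7$.
\end{proof}

In this solution, the common vector $\beta$ contributes to both pivots of a terminal.
The gap stays above $2$ even if we give each pivot a label of its own and replace (V2) by the requirement that the two pivots of a terminal carry their own labels with total mass one.
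To see this, take $|A|=|B|=4$ and $x_u=\frac{11}{30}$ on $A\cup B$.
Let $\beta$ be uniform on all $24$ pivot labels, and let $\omega_u$ be uniform on the labels of the three pivots adjacent to $u$.
In the formulas for $z$, give $\beta$ the coefficient $\frac8{30}$ and every other term the coefficient $\frac{11}{30}$, and use the label of $p$ in place of $i$.
Each pivot then carries its own label with mass $\frac1{90}+\frac{11}{90}+\frac{33}{90}=\frac12$, and the other constraints hold as before.
Since every solution deletes at least six vertices, the ratio is at least $45/22$.

\section{Integrality Gap Four}\label{sec:four}

The goal of this section is our main theorem.

\begin{theorem}\label{thm:four}
For every $\varepsilon>0$ and every integer $t$, there is a vertex instance $I$ in normal form such that
\begin{enumerate}
\item all finite weights are one,
\item every $S$-cycle contains at least $t$ deletable vertices, and
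\item $\opt(I)>0$ and $\opt(I)\geq(4-\varepsilon)\lp(I)$.
\end{enumerate}
In particular, the vertex relaxation has integrality gap at least $4$.
\end{theorem}

Let $d\geq3$, and let $\Gamma$ be a connected simple $d$-regular bipartite graph with $n$ vertices on each side.
We call the vertices on one side \emph{rows}, the vertices on the other side \emph{columns}, and the $dn$ edges \emph{cells}.
Thus each cell lies in one row and one column, and two cells of the same row lie in different columns.
We build a rootless instance $I(\Gamma)$ in three steps.

\begin{enumerate}
\item For each row, list its cells as $e_1,\dots,e_d$ and create a \emph{row path}
\[
a_0,\ s_0,\ b_0,\ c_{e_1},\ a_1,\ s_1,\ b_1,\ c_{e_2},\ \dots,\ c_{e_d},\ a_d,\ s_d,\ b_d.
\]
The indices of the terminals and pivots are local to the row.
All vertices of the path are undeletable, and its $d+1$ vertices $s_j$ are terminals.
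\item For each cell $e$, add two vertices $p_e$ and $u_e$ of weight one, together with the edges $c_ep_e$ and $p_eu_e$.
\item For every two cells $e$ and $f$ in the same column, add the edge $u_eu_f$.
\end{enumerate}

The graph is connected because $\Gamma$ is, and it has $k=n(d+1)$ terminals.
We first relate its $S$-cycles to the cycles of $\Gamma$.

\begin{lemma}\label{lem:girth}
If $\Gamma$ has girth $g$, then every $S$-cycle of $I(\Gamma)$ contains at least $g$ of the vertices $u_e$.
\end{lemma}

\begin{proof}
Let $C$ be an $S$-cycle, and let $F$ be the set of cells $e$ with $p_eu_e\in E(C)$.
To each row, associate the vertices of its row path together with the vertices $p_e$ of its cells.
To each column, associate the vertices $u_e$ of its cells.
The edges leaving the set associated with a row or a column are exactly the edges $p_eu_e$ of its cells.
A cycle crosses every cut an even number of times, so every vertex of $\Gamma$ has even degree in $F$.

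The cycle $C$ contains a terminal, so it meets the set associated with some row.
This set induces a tree, so $C$ must leave it.
Hence $F$ is nonempty, and it contains a cycle of $\Gamma$.
Therefore $|F|\geq g$, and $C$ contains $u_e$ for every $e\in F$.
\end{proof}

\begin{lemma}\label{lem:fouropt}
We have $\opt(I(\Gamma))\geq(d-2)n+1$.
\end{lemma}

\begin{proof}
Let $X$ be a solution, and let $F$ be the set of cells $e$ with $p_e,u_e\notin X$.
Suppose that $F$ contains a cycle of $\Gamma$.
Replace each cell $e$ of this cycle by the path $c_e,p_e,u_e$.
At each column of the cycle, connect its two cells $e$ and $f$ by the edge $u_eu_f$.
At each row, connect them by the part of the row path between $c_e$ and $c_f$.
This gives a cycle of $G-X$.
It contains a terminal, because a terminal lies between any two vertices $c_e$ and $c_f$ of a row path.
This is a contradiction.

Thus $F$ is a forest on $2n$ vertices, and $|F|\leq2n-1$.
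The set $X$ contains $p_e$ or $u_e$ for each of the remaining $dn-|F|$ cells.
\end{proof}

An integral solution therefore pays for almost every cell.
We now show that a fractional solution pays only about $\frac14$ per cell.
For a cell $e$, let $s_i$ and $s_j$ be the two terminals at distance two from $c_e$ on its row path, and define
\[
\pi_e=\tfrac12(\one_i+\one_j).
\]
The role of $p_e$ is to let $u_e$ fill its unused label capacity with the vector $\sigma$.
Every coordinate of $\sigma$ is tiny, so this costs almost nothing.

\begin{lemma}\label{lem:fourlp}
The instance $I(\Gamma)$ has a rootless fractional solution of cost $\frac{dn}{4}\left(1+\frac1k\right)$.
\end{lemma}

\begin{proof}
Let $\delta=\frac1{4k}$.
Put $x=0$ on the row paths, and for each cell $e$ define
\[
\begin{array}{c|c|c}
\text{vertex }v&x_v&z_v\\ \hline
c_e\text{ and its two neighboring pivots}&0&\pi_e\\
p_e&\delta&(1-\delta)\pi_e\\
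u_e&\frac14&\frac12\pi_e+\frac14\sigma
\end{array}
\]
The only remaining vertices of $H$ are the two ends of each row path.
Such an end is a pivot of some terminal $s_i$ and is isolated in $H$.
We give it the vector $\frac12(\one_0+\one_i)$.

The cost is $dn(\frac14+\delta)$, as claimed.
Constraints (V1) and (V5) are immediate.
Both pivots of $s_i$ carry label $i$ with mass $\frac12$, which gives (V2).
A simple bipartite graph has girth at least four, so Lemma~\ref{lem:girth} gives (V4).

It remains to check (V3).
On the edges of $H$ inside a row path, both ends have the same vector.
For the other edges, fix a label $i$.
We have $\pi_e(i)\leq\frac12$, $\frac14\sigma(i)\leq\delta$, and $\delta\leq\frac12$.
The five kinds of ordered pairs give the following inequalities, all of which follow from these bounds:
\begin{align*}
(c_e,p_e):&\quad \pi_e(i)\geq(1-\delta)\pi_e(i),\\
(p_e,c_e):&\quad \delta+(1-\delta)\pi_e(i)\geq\pi_e(i),\\
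(p_e,u_e):&\quad \delta+(1-\delta)\pi_e(i)\geq\tfrac12\pi_e(i)+\tfrac14\sigma(i),\\
(u_e,p_e):&\quad \tfrac14+\tfrac12\pi_e(i)+\tfrac14\sigma(i)\geq(1-\delta)\pi_e(i),\\
(u_e,u_f):&\quad \tfrac14+\tfrac12\pi_e(i)+\tfrac14\sigma(i)\geq\tfrac12\pi_f(i)+\tfrac14\sigma(i).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Erd\H{o}s and Sachs~\cite{ES} proved that for all $d\geq3$ and $t\geq3$ there is a finite simple $d$-regular graph of girth at least $t$.
We may assume $t\geq3$.
Let $\Gamma$ be a connected component of the bipartite double cover of such a graph.
Then $\Gamma$ is $d$-regular and bipartite, and its girth is at least $t$.

Apply Lemma~\ref{lem:root} to $I(\Gamma)$.
The resulting instance has the first property by construction and the second by Lemma~\ref{lem:girth}.
By Lemmas~\ref{lem:fouropt} and~\ref{lem:fourlp}, and since $k\geq d$, its ratio $\opt/\lp$ is at least
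\[
\frac{N(d-2)n}{N\frac{dn}{4}\left(1+\frac1d\right)+1}.
\]
As $N$ grows, this tends to $4(d-2)/(d+1)$.
Taking $d$ and then $N$ large enough proves the third property.
\end{proof}

If only the gap is of interest, we can take $\Gamma=K_{d,d}$, which makes the construction fully explicit.
Large girth gives the following strengthening.

\begin{corollary}\label{cor:local}
Fix an integer $t$.
Add to the vertex relaxation every linear inequality in fewer than $t$ of the variables $x_u$ that holds for the incidence vectors of all solutions.
The integrality gap is still at least $4$.
\end{corollary}

\begin{proof}
Consider an instance from Theorem~\ref{thm:four} and one of the added inequalities.
The variables of undeletable vertices are zero in both integral and fractional solutions.
Let $U$ be the set of deletable vertices that occur in the inequality.
Since $|U|<t$, the deletable vertices outside $U$ already form a solution.
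Adding any subset of $U$ gives another solution.
The inequality therefore holds at every point of $\{0,1\}^U$, and hence on $[0,1]^U$.
By (V1), it cuts off no fractional solution.
\end{proof}

\section{Integrality Gap for Edge Deletion}\label{sec:edge}

For the edge problem, we keep the row paths and change the gadget used for a column.

\begin{theorem}\label{thm:edge}
The edge relaxation has integrality gap at least $8/3$, even if all finite weights are one.
\end{theorem}

Let $d\geq8$ and $\Gamma=K_{d,d}$.
We build a rootless edge instance $J_d$ as follows.
\begin{enumerate}
\item Create the row paths of Section~\ref{sec:four}, but replace each subpath $a_j,s_j,b_j$ by a terminal edge $a_jb_j$.
All edges of the row paths are undeletable.
\item For each column $\gamma$, add a vertex $o_\gamma$.
\item For each unordered pair $\{e,f\}$ of cells in a column $\gamma$, add a vertex $q_{ef}$ and join it to $c_e$, $c_f$, and $o_\gamma$ by edges of weight one.
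We say that these three edges \emph{belong to} $\gamma$.
\end{enumerate}
There are $k=d(d+1)$ terminals.
As before, $\pi_e$ puts mass $\frac12$ on the labels of the two terminals next to the cell $e$ on its row path.

\begin{lemma}\label{lem:edgelp}
The instance $J_d$ has a rootless fractional solution of cost $\frac38d^2(d-1)$.
\end{lemma}

\begin{proof}
Put $x=\frac14$ on every deletable edge and $x=0$ on all other edges.
There are $3d\binom d2$ deletable edges, which gives the stated cost.
On the row paths, use the vectors from Lemma~\ref{lem:fourlp}.
For the other vertices, put
\[
z_{q_{ef}}=\tfrac12(\pi_e+\pi_f),\qquad z_{o_\gamma}=\sigma.
\]
Constraints (E1), (E2), and (E5) hold, and so does (E3) on the row paths.

Two cells $e$ and $f$ of the same column lie in different rows, so $\pi_e$ and $\pi_f$ have disjoint supports.
Thus every coordinate of $z_{q_{ef}}$ is $0$ or $\frac14$, and it differs from the corresponding coordinates of $\pi_e$ and $\pi_f$ by at most $\frac14$.
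Every coordinate of $\sigma$ lies in $[0,\frac14]$.
This proves (E3) for the deletable edges.

For (E4), let $C$ be an $S$-cycle.
Take a terminal edge of $C$, and extend it to a maximal subpath of $C$ inside its row path.
The ends of this subpath are vertices $c_e$ and $c_f$ for distinct cells $e$ and $f$ of that row.
From $c_e$, the cycle continues to some vertex $q_{ee'}$, so it contains two edges belonging to the column of $e$.
In the same way, it contains two edges belonging to the column of $f$.
These columns are different, so $C$ contains at least four deletable edges.
\end{proof}

\begin{lemma}\label{lem:edgeopt}
We have $\opt(J_d)\geq d^2(d-7)$.
\end{lemma}

\begin{proof}
Let $X$ be a solution.
For a column $\gamma$, let $d-m_\gamma$ be the number of components of $H-X$ that contain a vertex $c_e$ with $e$ in $\gamma$.
Vertices $c_e$ of different columns lie in different components of $H$.
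Hence exactly $d^2-\sum_\gamma m_\gamma$ components of $H-X$ contain some $c_e$.

There are $d(d-1)$ terminal edges between consecutive cells of a row.
After these components are contracted, those edges must form a forest, because a cycle or a loop would give an $S$-cycle of $G-X$.
Therefore
\[
d(d-1)\leq d^2-\sum_\gamma m_\gamma-1,
\qquad\text{and so}\qquad
\sum_\gamma m_\gamma\leq d-1.
\]

Call a cell $e$ of a column $\gamma$ \emph{exceptional} if the component of $c_e$ in $H-X$ contains $o_\gamma$ or another vertex $c_f$.
At most $2m_\gamma$ cells of $\gamma$ share a component with another cell, and at most one further cell shares its component with $o_\gamma$.
Thus at least $\binom d2-(2m_\gamma+1)d$ pairs of cells in $\gamma$ contain no exceptional cell.

For such a pair $\{e,f\}$, the vertices $c_e$, $c_f$, and $o_\gamma$ lie in three different components of $H-X$.
Hence $X$ contains at least two of the three edges at $q_{ef}$.
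These edge triples are disjoint for different pairs.
Summing over the $d$ columns gives
\[
|X|\geq\sum_\gamma\bigl(d(d-1)-2d(2m_\gamma+1)\bigr)
\geq d^2(d-1)-2d(2d+d)=d^2(d-7).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Apply Lemma~\ref{lem:root} to $J_d$.
By Lemmas~\ref{lem:edgelp} and~\ref{lem:edgeopt}, the resulting instance has ratio $\opt/\lp$ at least
\[
\frac{d^2(d-7)}{\frac38d^2(d-1)+1},
\]
which tends to $8/3$ as $d$ grows.
\end{proof}

\end{document}
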